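\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
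\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\BN}{BN}

\begin{document}

\title[Linear subspaces as Brill--Noether loci]{Linear subspaces of intersections of quadrics as Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\PP^{2g+1}$ be a smooth intersection of two quadrics and let $C$ be its hyperelliptic curve. Li and Zhang attached vector bundles on $C$ to the linear subspaces of $Y$, and asked whether these bundles are stable and which Brill--Noether condition characterizes them. We answer both questions for every $g$ and for subspaces of every dimension: the bundles are stable, and the Hilbert scheme of linear subspaces is isomorphic to a Brill--Noether scheme twisted by the Raynaud bundle. More generally, in every rank we find the least degree of a quotient of the Raynaud bundle, and we show that the quotients of least degree are parametrized by flags of linear subspaces in $Y$. With Clifford modules in place of bundles on $C$, the results extend to intersections of any number of quadrics, with arbitrary singularities.
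\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth intersection $Y$ of two quadrics in $\PP^5$ can be recovered in two ways from the genus two curve $C$ of its pencil. Classically, $Y$ is the moduli space of stable rank two bundles on $C$ with a given determinant of odd degree \cite{New68}. The second way uses the embedding $\Phi:D^b(C)\to D^b(Y)$ onto the Kuznetsov component \cite{BO95} and its right adjoint $\Phi^!$. The object $\cR_0=\Phi^!(\oh_Y)[-1]$ is a second Raynaud bundle \cite[Lemma 5.9]{Kuz12}. Among all stable rank two bundles $F$ of a suitable odd degree, $Y$ is the locus where $\dim\Hom(F,\cR_0)$ jumps from $4$ to $5$; see \cite[Section 5.2]{APR22} and \cite[Section 6.1]{FLZ23}.

Now let $Y\subset\PP^{2g+1}$ be a smooth intersection of two quadrics, with $g\geq2$. The curve $C$ is then hyperelliptic of genus $g$. Write $\cH_l$ for the Hilbert scheme of $l$-dimensional linear subspaces of $Y$, where $0\leq l\leq g-1$. Reid \cite{Rei72} identified $\cH_{g-1}$ with the Jacobian of $C$, and Desale and Ramanan \cite{DR76} identified $\cH_{g-2}$ with a moduli space of rank two bundles. Ramanan \cite{Ram81} described every $\cH_l$ by orthogonal and spin bundles with an invariance condition under the hyperelliptic involution. Benedetti, H\"oring and Liu \cite{BHL25} recently used his description to interpret the Lagrangian fibration of $T^*Y$ as a Hitchin morphism.

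Li and Zhang \cite{LZ24} approached $\cH_l$ through the left adjoint $\Phi^*$. For $V\in\cH_l$ they showed that
$$\cF_{m,V}:=\Phi^*(\oh_V(m))[-m-2],\qquad 2g-3-l\leq m\leq 2g-3,$$
is a simple vector bundle of rank $2^{g-1-l}$. By \cite[Theorem 1.2]{LZ24}, the map $\alpha^l_m:V\mapsto\cF_{m,V}$ embeds $\cH_l$ in a moduli space of vector bundles, provided that all these bundles are stable. They proved stability for $l\geq g-2$ and for $(g,l)=(3,0)$. In \cite[Question 4.1]{LZ24} they ask whether stability always holds and whether the image of $\alpha^l_m$ is given by a Brill--Noether condition. As candidates they propose conditions defined by the objects $\cR_d:=\Phi^!(\oh_Y(d))[-1]$.

\subsection{Main Results}
Put $d_{m,l}=\deg\cF_{m,V}$. As in \cite{LZ24}, we twist the kernel of $\Phi$ so that $d_{g-2,g-1}=0$. Our first result answers both parts of the question.

\begin{theorem}\label{thm_main}
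Let $g\geq2$ and $0\leq l\leq g-1$. Put $n=g-1-l$ and $m_0=2g-3-l$.\\
$(1)$ For every $V\in\cH_l$ and $m_0\leq m\leq2g-3$, the bundle $\cF_{m,V}$ is stable, and $\alpha^l_m:\cH_l\to U^s_C(2^n,d_{m,l})$ is a closed embedding. If $l\leq g-2$, then $\det\cF_{m,V}$ does not depend on $V$.\\
$(2)$ Let $F$ be a semistable bundle of rank $2^n$ and degree $d_{m_0,l}=-n2^{n-1}$, and fix any $d\geq0$. Then $F\cong\cF_{m_0,V}$ for some $V\in\cH_l$ if and only if $\Ext^1(F,\cR_d)\neq0$.\\
$(3)$ The morphism $\alpha^l_{m_0}$ is an isomorphism of schemes
$$\cH_l\ \cong\ \{F\in U^s_C(2^n,-n2^{n-1}):\Ext^1(F,\cR_0)\neq0\},$$
where the right side has its determinantal scheme structure. The image of $\alpha^l_m$ for $m>m_0$ has the same description, with $\cR_0$ replaced by the bundle $\cE_{m_0-m}\otimes\omega_C$ of Section~\ref{sec_two}.
\end{theorem}

For $l=0$, this reconstructs $Y$ itself as a Brill--Noether locus of bundles of rank $2^{g-1}$.

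The reason behind Theorem~\ref{thm_main} is that the $\cF_{m_0,V}$ are exactly the rank $2^n$ quotients of least degree of one fixed bundle,
$$\cE:=\cR_0\otimes\omega_C^{-1},$$
which has rank $2^g$ and slope $-g/2$. We solve this extremal problem in every rank. Let $s(i)$ be the sum of the binary digits of $i$, and put
$$\beta(r)=s(0)+s(1)+\dots+s(r-1).$$
For $r\geq1$ set $r_1=r$, $a_i=\lceil\log_2r_i\rceil$ and $r_{i+1}=2^{a_i}-r_i$, and stop when $r_{i+1}=0$. This gives the \emph{alternating expansion}
$$r=2^{a_1}-2^{a_2}+\dots\pm2^{a_k},\qquad a_1>\dots>a_k\geq0.$$
Call $r$ a \emph{record} if $\beta(r')/r'<\beta(r)/r$ for all $1\leq r'<r$. The first records are $1,2,3,4,6,7,8,11$, and every power of $2$ is a record. Finally, let $\cH_{l_1,\dots,l_k}$ be the scheme of flags $V_1\subset\dots\subset V_k\subset Y$ of linear subspaces with $\dim V_i=l_i$. We allow the empty subspace, of dimension $-1$.

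\begin{theorem}\label{thm_ranks}
Let $1\leq r\leq2^g$, with alternating expansion $r=2^{a_1}-2^{a_2}+\dots\pm2^{a_k}$.\\
$(1)$ The least degree of a rank $r$ quotient of $\cE$ is $-\beta(r)$.\\
$(2)$ The Quot scheme of quotients of $\cE$ of rank $r$ and degree $-\beta(r)$ is isomorphic to $\cH_{g-1-a_1,\dots,g-1-a_k}$.\\
$(3)$ Suppose that $r$ is a record. A semistable bundle $F$ of rank $r$ with $\Ext^1(F,\cR_0)\neq0$ has degree at least $-\beta(r)$, and it is stable if equality holds. Moreover, as schemes,
$$\cH_{g-1-a_1,\dots,g-1-a_k}\ \cong\ \{F\in U^s_C(r,-\beta(r)):\Ext^1(F,\cR_0)\neq0\}.$$
\end{theorem}

We prove both theorems in the language of Clifford modules, where neither smoothness nor the number of quadrics plays a role. The analogue of Theorem~\ref{thm_ranks} is given by Proposition~\ref{prop_bound} and Theorems~\ref{thm_flags} and~\ref{thm_BN}. The analogue of Theorem~\ref{thm_main} is the following.

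\begin{theorem}\label{thm_general}
Let $P$ be a linear system of quadrics in $\PP^{N-1}$ with $\dim P\geq1$, containing a quadric of rank at least $3$. Let $X$ be its base scheme and $\cB_0$ the sheaf of even Clifford algebras on $P$. For $0\leq l\leq N-3$ put $a=N-1-l$, and let $\cM$ be the moduli space of stable $\cB_0$-modules of rank $2^{a-1}$ and slope $-a/4$ over $\oh_P$.\\
$(1)$ The Hilbert scheme $\cH_l(X)$ of $l$-planes in $X$ is isomorphic to the Brill--Noether scheme $\{G\in\cM:H^0(P,G)\neq0\}$.\\
$(2)$ If $\dim P\geq2$, this subscheme is open and closed in $\cM$.
\end{theorem}

Here $X$ need not be reduced or a complete intersection. Earlier results of this kind outside the hyperelliptic case include Casagrande's description of the $(g-2)$-planes in a smooth intersection of two quadrics in $\PP^{2g}$ \cite{Cas15}, and Mukai's duality between K3 surfaces of degrees $8$ and $2$ \cite{Muk84}.

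The idea of the proof is that a cyclic Clifford module has, generically, a monomial basis indexed by a simplicial complex. Its degree is then bounded by the edge-isoperimetric inequality for the cube. Several ingredients are known. The inequality is classical \cite{Harp64,Ber67,Hart76}, and the monomial basis is adapted from the theory of initial ideals in exterior algebras \cite{AHH97}. The Clifford modules attached to isotropic subspaces, and their duality, appear in the work of Addington \cite{Add11} and, in families, of Xie \cite{Xie22}. The passage between Clifford modules and sheaves on $C$ comes from \cite{BO95,Kuz08}. It is used in \cite{ES25,JLM26} to construct Ulrich bundles on $Y$ from bundles that are cohomologically orthogonal to the Raynaud bundle.

\subsection{Organization of the article}
Section~\ref{sec_clifford} bounds the degree of a quotient of the Clifford algebra and classifies the cases of equality. Section~\ref{sec_BN} deduces stability and the Brill--Noether description, and proves Theorem~\ref{thm_general}. In Section~\ref{sec_two} we identify $\cF_{m,V}$ and $\cR_0$ with Clifford modules and prove Theorems~\ref{thm_main} and~\ref{thm_ranks}.

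\medskip
\textbf{Notations}: Schemes are locally of finite type over $\CC$, and $\PP(W)$ is the space of lines in $W$. The moduli space of stable bundles of rank $r$ and degree $e$ on $C$ is $U^s_C(r,e)$. The functor $\Phi$ is the Fourier--Mukai transform whose kernel is the universal spinor bundle $S$ on $C\times Y$. The projection from a product to a factor $T$ is $p_T$. We write $[N]=\{1,\dots,N\}$.

\section{Linear subspaces and quotients of the Clifford algebra}\label{sec_clifford}

In this section we show that the quotients of least degree of the Clifford algebra correspond to flags of linear subspaces.

\subsection{Binary digit sums}
We include proofs of the classical combinatorial facts that we need; compare \cite{Gra70,Hart76}. Put $\beta(0)=0$, $x^+=\lceil x/2\rceil$ and $x^-=\lfloor x/2\rfloor$. Separating even and odd integers gives the first identity below, and the second follows from it by induction on $a$:
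\begin{equation}\label{eq_beta}
\beta(x)=\beta(x^+)+\beta(x^-)+x^-,\qquad \beta(2^ax)=2^a\Big(\beta(x)+\frac{ax}{2}\Big).
\end{equation}
Since $s(2^a-1-i)=a-s(i)$ for $0\le i<2^a$, we also have
\begin{equation}\label{eq_compl}
\beta(2^a-x)=a2^{a-1}-ax+\beta(x)\qquad(0\leq x\leq2^a).
\end{equation}

\begin{lemma}\label{lem_beta}
$(1)$ For $x,y\geq0$ we have $\beta(x+y)\geq\beta(x)+\beta(y)+\min(x,y)$.\\
$(2)$ If $r$ is a record, so is $2r$. In particular all powers of $2$ are records.
\end{lemma}

\begin{proof}
(1) We use induction on $x+y$. The cases $xy=0$ and $x=y$ are clear, so assume $x>y\geq1$. Then $x^+\geq x^-\geq y^+\geq y^-$. The numbers $x^++y^-$ and $x^-+y^+$ differ by at most one, and both are smaller than their sum $x+y$. By \eqref{eq_beta} and induction,
\begin{align*}
\beta(x+y)&\geq\big(\beta(x^+)+\beta(y^-)+y^-\big)+\big(\beta(x^-)+\beta(y^+)+y^+\big)+(x+y)^-\\
&=\beta(x)+\beta(y)+y+\big((x+y)^--x^--y^-\big).
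\end{align*}
The last bracket is nonnegative.

(2) For $1\leq x<2r$ we have $x^\pm\leq r$, so \eqref{eq_beta} gives
$$\beta(x)\leq x\,\frac{\beta(r)}{r}+\frac x2=x\,\frac{\beta(2r)}{2r}.$$
The inequality is strict for odd $x$ because $x^-<x/2$, and for even $x$ because $1\leq x/2<r$.
\end{proof}

A \emph{simplicial complex} is a nonempty family $\Delta$ of subsets of $[N]$ that is closed under taking subsets. Its vertices are its one-element members. We put $\|\Delta\|=\sum_{I\in\Delta}|I|$.

\begin{lemma}\label{lem_cube}
If a simplicial complex $\Delta$ has $D$ members, then $\|\Delta\|\leq\beta(D)$. If equality holds, then $\Delta$ has exactly $\lceil\log_2D\rceil$ vertices.
\end{lemma}

\begin{proof}
We use induction on the number $v$ of vertices, the case $v\leq1$ being clear. Choose a vertex $\{i\}$ and consider the complexes
$$\Delta_0=\{I\in\Delta:i\notin I\},\qquad\Delta_1=\{I\setminus\{i\}:i\in I\in\Delta\}\subseteq\Delta_0.$$
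Let $x\geq y\geq1$ be their cardinalities. By induction and Lemma~\ref{lem_beta},
\begin{equation}\label{eq_chain}
\|\Delta\|=\|\Delta_0\|+\|\Delta_1\|+y\leq\beta(x)+\beta(y)+y\leq\beta(D).
\end{equation}
Suppose that equality holds throughout. Since $\Delta_0$ has $v-1$ vertices, induction gives $x':=x-2^{v-2}\geq1$. If $D\leq2^{v-1}$, then $s(j)=1+s(j-2^{v-2})$ for $x\leq j<D$. Hence
$$\beta(D)-\beta(x)=y+\beta(x'+y)-\beta(x')\geq y+\beta(y)+1,$$
which contradicts equality in \eqref{eq_chain}. Therefore $2^{v-1}<D\leq2^v$.
\end{proof}

\subsection{Clifford modules}
Until the end of Section~\ref{sec_BN}, $W$ is a vector space of dimension $N$, and $P$ and $X\subset\PP(W)$ are as in Theorem~\ref{thm_general}. The system $P$ is given by a quadratic map $q:W\to H^0(P,\oh_P(1))$. Let $b(w,w')=q(w+w')-q(w)-q(w')$. We consider the sheaves of $\mathbb Z$-graded algebras
$$\cZ=\bigoplus_{j\in\mathbb Z}\oh_P(j),\qquad\cB=\Big(\cZ\otimes\bigoplus_{p\geq0}W^{\otimes p}\Big)\Big/\big(w\otimes w-q(w):w\in W\big),$$
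where $\oh_P(j)$ has degree $2j$ and $W$ has degree $1$. The component $\cB_0$ is the sheaf of even Clifford algebras of \cite{Kuz08}.

Given a basis $e_1,\dots,e_N$ of $W$, the monomials $e_I=e_{i_1}\cdots e_{i_p}$, for $I=\{i_1<\dots<i_p\}\subseteq[N]$, form a basis of $\cB$ over $\cZ$. A product of $p$ vectors has the same expansion as in the exterior algebra, modulo monomials of lengths $p-2,p-4,\dots$. The same holds for the pullback $\cB_T$ to $P\times T$ and any basis of $W\otimes\oh_T$.

A \emph{Clifford module} is a graded left $\cB$-module $M=\bigoplus M_i$ with coherent components. Thus $M_{i+2}=M_i(1)$. Its shifts are defined by $M\langle j\rangle_i=M_{i+j}$. Near any point of $P$ some $w\in W$ is invertible in $\cB$. Hence all the $M_i$ are locally isomorphic, and $M\mapsto M_0$ is an equivalence with the category of coherent $\cB_0$-modules, with inverse $\cB\otimes_{\cB_0}-$. This equivalence respects flat families.

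For any graded $\cZ$-module $M$ with coherent components, define its \emph{total rank} and its \emph{weight} by
$$\rho(M)=\rk M_0+\rk M_1,\qquad\wt(M)=\sum_{i=0}^1\big(i\rk M_i-2\deg M_i\big).$$
Both are additive in exact sequences. The summands depend only on the parity of $i$, so
\begin{equation}\label{eq_shift}
\wt(M\langle-j\rangle)=\wt(M)+j\rho(M).
\end{equation}
In particular $\cZ\langle-j\rangle$ has total rank $1$ and weight $j$.

\begin{lemma}\label{lem_weight}
For a Clifford module $M$ we have $\rho(M)=2\rk M_0$ and $\wt(M)=-4\deg M_0$.
\end{lemma}

\begin{proof}
Since $M_0$ and $M_1$ are locally isomorphic, they have the same rank, and they have the same degree if they are torsion. By additivity it remains to show that $\deg M_1-\deg M_0=\frac12\rk M_0$ when $M$ is torsion free.

Choose a quadric $Q\in P$ of rank at least $3$. It is integral and $\dim P\geq1$, so there is a point $[w]\in Q\setminus X$. Then $H=\{q(w)=0\}$ is a hyperplane of $P$ through $Q$. Multiplication by $w$ gives injections $M_0\to M_1$ and $M_1\to M_2$, with cokernels $G_1$ and $G_2$ supported on $H$.

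Let $R$ be the local ring of $P$ at the generic point of $H$. The kernel of $b(w,-)$ on $W\otimes R$ is a direct summand of corank one. Over the residue field of $R$, the form $q$ has rank at least $3$, so it does not vanish on a hyperplane. Hence there is $u\in W\otimes R$ with $b(w,u)=0$ and $q(u)$ invertible. This $u$ is invertible and anticommutes with $w$, so it identifies $G_1\otimes R$ with $G_2\otimes R$. Thus $\deg G_1=\deg G_2$. Their sum is $\deg M_0(1)-\deg M_0=\rk M_0$, as required.
\end{proof}

A subbundle $\cU\subseteq W\otimes\oh_T$ is \emph{isotropic} if $q$ vanishes on it. The isotropic subbundles of rank $l+1$ are the $T$-points of $\cH_l(X)$, and flags of them are the $T$-points of the flag schemes $\cH_{l_1,\dots,l_k}(X)$. For an isotropic subbundle $\cU$ of corank $a$ we put
$$M_{\cU}=\cB_T/\cB_T\,\cU.$$
Locally on $T$, choose an \emph{adapted basis}, that is, a basis $e_1,\dots,e_N$ such that $e_{a+1},\dots,e_N$ span $\cU$. These last vectors generate an exterior algebra $\bigwedge\cU\subset\cB_T$, and $\cB_T$ is a free right module over $\cZ_T\otimes\bigwedge\cU$ with basis $\{e_I\}_{I\subseteq[a]}$. Hence the same monomials form a $\cZ_T$-basis of $M_\cU$. For an isotropic subspace $U\subset W$ of codimension $a$ we get
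\begin{equation}\label{eq_MU}
\rho(M_U)=2^a,\qquad\wt(M_U)=a2^{a-1}=\beta(2^a).
\end{equation}

\subsection{The bound for quotients}
For a graded quotient $M$ of the left module $\cB$, we write $\xi\in H^0(M_0)$ for the image of $1$.

\begin{proposition}\label{prop_bound}
Let $M$ be a quotient of $\cB$ with $\rho(M)=D>0$. Then $\wt(M)\leq\beta(D)$. If equality holds and $M$ is torsion free, then there is a simplicial complex $\Delta$ with $\lceil\log_2D\rceil$ vertices such that $\{e_I\xi\}_{I\in\Delta}$ is a basis of $M$ over $\cZ$.
\end{proposition}

\begin{proof}
Order the subsets $I\subseteq[N]$ first by cardinality and then by the value of $\sum_{i\in I}2^i$. Let $\eta$ be the generic point of $P$. Let $\Delta$ be the set of all $I$ such that $e_I\xi\in M_\eta$ is not a $\cZ_\eta$-linear combination of the $e_J\xi$ with $J<I$. Every nonzero homogeneous element of $\cZ_\eta$ is invertible, so $\{e_I\xi\}_{I\in\Delta}$ is a basis of $M_\eta$. In particular $\Delta$ has $D$ members.

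We claim that $\Delta$ is a simplicial complex. Let $I\notin\Delta$ and $i\notin I$, and multiply a relation $e_I\xi=\sum_{J<I}c_Je_J\xi$ on the left by $e_i$. Modulo monomials of length at most $|I|$, we have $e_ie_I=\pm e_{I\cup\{i\}}$. Modulo the same monomials, $e_ie_J$ equals $\pm e_{J\cup\{i\}}$ if $|J|=|I|$ and $i\notin J$, and it vanishes otherwise. In the first case $J\cup\{i\}<I\cup\{i\}$. Hence $I\cup\{i\}\notin\Delta$, which proves the claim.

The global sections $e_I\xi$ now give an exact sequence of graded $\cZ$-modules
\begin{equation}\label{eq_basis}
0\to\bigoplus_{I\in\Delta}\cZ\langle-|I|\rangle\to M\to G\to0
\end{equation}
with $G$ torsion. Since $\wt(G)=-2\deg G_0-2\deg G_1\leq0$, Lemma~\ref{lem_cube} gives
$$\wt(M)=\|\Delta\|+\wt(G)\leq\|\Delta\|\leq\beta(D).$$
If equality holds, then $\Delta$ has $\lceil\log_2D\rceil$ vertices, and $G$ is supported in codimension at least two. There is no nonzero $\Ext^1$ from such a sheaf to a vector bundle on $P$, so \eqref{eq_basis} splits in each degree. If $M$ is torsion free, this forces $G=0$.
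\end{proof}

\begin{definition}
A nonzero quotient $M$ of $\cB$ is \emph{extremal} if it is torsion free and $\wt(M)=\beta(\rho(M))$. For $1\leq D\leq2^N$, let $\sQ(D)$ be the functor that sends $T$ to the set of $T$-flat graded quotients of $\cB_T$ whose fibres over closed points are extremal of total rank $D$.
\end{definition}

For an extremal quotient, Proposition~\ref{prop_bound} gives
\begin{equation}\label{eq_split}
M_0\cong\bigoplus_{I\in\Delta,\ |I|\text{ even}}\oh_P\Big(-\frac{|I|}2\Big),\qquad M_1\cong\bigoplus_{I\in\Delta,\ |I|\text{ odd}}\oh_P\Big(\frac{1-|I|}2\Big).
\end{equation}
This lets us recover a linear subspace from $M$, also in families.

\begin{lemma}\label{lem_ann}
Let $M\in\sQ(D)(T)$. Then the $M_i$ are locally free, and
$$\cU(M):=\ker\big(W\otimes\oh_T\to p_{T*}M_1,\ w\mapsto w\xi\big)$$
is an isotropic subbundle of corank $\lceil\log_2D\rceil$, compatible with base change. For an isotropic subbundle $\cU$, the map $\cB_T\to M$ factors through $M_\cU$ if and only if $\cU\subseteq\cU(M)$.
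\end{lemma}

\begin{proof}
The $M_i$ are $T$-flat with locally free fibres, so they are locally free. Let $t\in T$ be a closed point and let $\Delta$ be the complex of the fibre over $t$. In each degree, $\bigoplus_{I\in\Delta}\cZ_T\langle-|I|\rangle\to M$ is a map of vector bundles that is an isomorphism on $P\times\{t\}$. Since $P$ is proper, it is an isomorphism over a neighbourhood of $t$.

On this neighbourhood, \eqref{eq_split} shows that $p_{T*}M_1$ is free on the $e_i\xi$ with $\{i\}\in\Delta$, and that its formation commutes with base change. So $\cU(M)$ is a subbundle of the stated corank, compatible with base change. For a local section $u$ of $\cU(M)$ we have $q(u)\xi=u(u\xi)=0$. Since $\xi$ belongs to a basis, $q(u)=0$. The last assertion follows from the definition of $M_\cU$.
\end{proof}

\subsection{The dual of an extremal quotient}

\begin{lemma}\label{lem_dual}
Let $\cU\subseteq W\otimes\oh_T$ be an isotropic subbundle of corank $a$, and let $0<D<2^a$. There is a bijection, compatible with base change,
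$$\{M\in\sQ(D)(T):\cU\subseteq\cU(M)\}\ \longleftrightarrow\ \{M'\in\sQ(2^a-D)(T):\cU\subseteq\cU(M')\}.$$
\end{lemma}

\begin{proof}
We first work locally on $T$, with an adapted basis. Let $\theta=e_{a+1}\cdots e_N$, and let $\lambda:\cB_T\to\cZ_T$ be the coefficient of $e_{[N]}$. Let $y\mapsto y^t$ be the $\cZ_T$-linear anti-involution that fixes $W$. Since $\cU\theta=\theta\,\cU=0$, the formula
$$\langle x,y\rangle=\lambda(x\theta y^t)$$
defines a $\cZ_T$-bilinear pairing of degree $-a$ on $M_\cU$. Another adapted basis changes it by a unit of $\oh_T$.

For $I,J\subseteq[a]$, the value $\langle e_I,e_{[a]\setminus J}\rangle$ is $0$ if $|I|<|J|$, and it is $\pm\delta_{IJ}$ if $|I|=|J|$. So the pairing is perfect. On monomials $z$ one checks that $\lambda(wz)=(-1)^{N-1}\lambda(zw)$ for $w\in W$: both sides vanish unless $z$ has length $N-1$, and then they can be computed in the exterior algebra. Hence
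\begin{equation}\label{eq_adj}
\langle wx,y\rangle=(-1)^{N-1}\langle x,wy\rangle.
\end{equation}

Let $K\subseteq M_\cU$ be a graded submodule such that $M=M_\cU/K$ has locally free components. Its right orthogonal $K^\perp$ does not depend on the basis, so it is defined over all of $T$. It is a graded submodule by \eqref{eq_adj}. The quotient $M'=M_\cU/K^\perp$ satisfies $M'_i\cong K_{a-i}^\vee$ locally on $T$. Thus $M\mapsto M'$ is a bijection on the set of quotients of $M_\cU$ with locally free components. It commutes with base change, and its inverse is given by the left orthogonal.

On a fibre with $\rho(M)=D$ we have $\rho(M')=\rho(K)=2^a-D$. By \eqref{eq_MU},
$$\wt(M')=a\rho(K)-\wt(K)=a2^{a-1}-aD+\wt(M).$$
Comparing with \eqref{eq_compl}, we see that $M'$ is extremal if and only if $M$ is.
\end{proof}

\begin{theorem}\label{thm_flags}
Let $1\leq D\leq2^N$, with alternating expansion $D=2^{a_1}-2^{a_2}+\dots\pm2^{a_k}$. Then $\sQ(D)$ is represented by $\cH_{N-1-a_1,\dots,N-1-a_k}(X)$, and the smallest member of the flag attached to $M$ is $\cU(M)$. For $k=1$, the quotient attached to $\cU$ is $M_\cU$.
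\end{theorem}

\begin{proof}
We use induction on $k$. Let $k=1$ and $M\in\sQ(D)(T)$. By Lemma~\ref{lem_ann} there is a surjection $M_{\cU(M)}\to M$. Both modules have locally free components and total rank $2^{a_1}$, so it is an isomorphism. Conversely, let $\cU$ be isotropic of corank $a_1$. Then $M_\cU\in\sQ(D)(T)$ by \eqref{eq_MU}, and the inclusion $\cU\subseteq\cU(M_\cU)$ of subbundles of equal rank is an equality.

Let $k>1$. Then $D'=2^{a_1}-D$ has alternating expansion $2^{a_2}-2^{a_3}+\dots\mp2^{a_k}$. By Lemma~\ref{lem_ann}, giving $M\in\sQ(D)(T)$ is the same as giving a pair $(\cU,M)$, where $\cU\subseteq\cU(M)$ is a subbundle of corank $a_1$ in $W\otimes\oh_T$. Indeed, $\cU$ must equal $\cU(M)$. By Lemma~\ref{lem_dual}, these pairs correspond to pairs $(\cU,M')$ with $M'\in\sQ(D')(T)$ and $\cU\subseteq\cU(M')$ of corank $a_1$ in $W\otimes\oh_T$. By induction, $M'$ is the same as an isotropic flag $\cU_2\subset\dots\subset\cU_k$ of coranks $a_2,\dots,a_k$, with $\cU_2=\cU(M')$. So the pairs $(\cU,M')$ are the isotropic flags $\cU\subset\cU_2\subset\dots\subset\cU_k$. Every step commutes with base change.
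\end{proof}

\section{Stability and Brill--Noether conditions}\label{sec_BN}

The slope of a Clifford module $M$ of positive rank is the slope of the sheaf $M_0$. By Lemma~\ref{lem_weight} it equals $-\wt(M)/(2\rho(M))$. Slope stability and Gieseker stability of torsion free modules are tested on Clifford submodules, or equivalently on $\cB_0$-submodules of $M_0$.

\begin{proposition}\label{prop_stable}
Let $D\leq2^N$ be a record.\\
$(1)$ Every extremal quotient $M$ of total rank $D$ is slope stable, and $h^0(M_0)=1$.\\
$(2)$ Let $M$ be a slope semistable Clifford module with $\rho(M)=D$ and $\wt(M)\geq\beta(D)$. Then every nonzero section of $M_0$ defines a surjection $\cB\to M$, and this quotient is extremal.
\end{proposition}

\begin{proof}
(1) A quotient $M'$ of $M$ of total rank $D'$, with $0<D'<D$, is also a quotient of $\cB$. By Proposition~\ref{prop_bound},
$$\frac{\wt(M')}{D'}\leq\frac{\beta(D')}{D'}<\frac{\beta(D)}D=\frac{\wt(M)}D.$$
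So $M'$ has larger slope than $M$. The equality $h^0(M_0)=1$ follows from \eqref{eq_split}.

(2) Let $M'\subseteq M$ be the submodule generated by the section, and let $D'=\rho(M')>0$. Semistability and Proposition~\ref{prop_bound} give
$$\frac{\beta(D)}D\leq\frac{\wt(M)}D\leq\frac{\wt(M')}{D'}\leq\frac{\beta(D')}{D'}.$$
Since $D$ is a record, $D'=D$ and equality holds throughout. Thus $M'$ is extremal, so its components are locally free, and $M/M'$ is supported in codimension at least two. As at the end of the proof of Proposition~\ref{prop_bound}, it follows that $M'=M$.
\end{proof}

Let $\cM(D)$ be the moduli space of Gieseker stable $\cB_0$-modules whose Clifford module has total rank $D$ and weight $\beta(D)$. It is the disjoint union, over the possible Hilbert polynomials, of the spaces constructed in \cite[Theorem 4.7]{Sim94}. We use two standard properties. Universal families exist \'etale locally on $\cM(D)$, and two families have the same classifying morphism if and only if they differ by a line bundle from the base.

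Let $\mathbf M$ be a flat family of Clifford modules over $T$. Locally on $T$, the cohomology of $\mathbf M_0$ is computed, compatibly with base change, by a complex of vector bundles $K^0\to K^1\to\cdots$. The sheaves $\coker(K^{1\vee}\to K^{0\vee})$ glue to a coherent sheaf $\cQ$ on $T$ such that
\begin{equation}\label{eq_Q}
\Hom(f^*\cQ,L)=H^0(P\times T',f^*\mathbf M_0\otimes L)
\end{equation}
for every $f:T'\to T$ and every coherent sheaf $L$ on $T'$. The zeroth Fitting ideal of $\cQ$ is generated by the minors of size $\rk K^0$ of $K^0\to K^1$. It is unchanged when $\mathbf M$ is twisted by a line bundle from $T$. These ideals therefore define a closed subscheme
$$\BN(D)=\{M:H^0(M_0)\neq0\}\subseteq\cM(D).$$
This is the usual determinantal structure on a Brill--Noether locus.

\begin{theorem}\label{thm_BN}
Let $D\leq2^N$ be a record. Then the classifying morphism $\sQ(D)\to\cM(D)$ is an isomorphism onto $\BN(D)$. If $\dim P\geq2$, then $\BN(D)$ is also an open subscheme of $\cM(D)$.
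\end{theorem}

\begin{proof}
The morphism exists by Proposition~\ref{prop_stable}(1). Both assertions are \'etale local on $\cM(D)$, so let $T\to\cM(D)$ be \'etale with a universal family $\mathbf M$.

Stable modules are simple. Hence a $T'$-point of $T\times_{\cM(D)}\sQ(D)$ consists of a morphism $f:T'\to T$, a line bundle $L$ on $T'$ and a surjection $\cB_{T'}\to f^*\mathbf M\otimes L$, taken up to isomorphisms of $L$. By Proposition~\ref{prop_stable}(2), such a surjection is the same as a section of $f^*\mathbf M_0\otimes L$ that is nonzero on every fibre. By \eqref{eq_Q}, this is the same as a surjection $f^*\cQ\to L$. Therefore
$$T\times_{\cM(D)}\sQ(D)\cong\operatorname{Proj}_T\Sym\cQ.$$
By Proposition~\ref{prop_stable}, the fibres of $\cQ$ have dimension at most one. So locally $\cQ\cong\oh_T/\mathcal I$, where $\mathcal I$ is the zeroth Fitting ideal, and $\operatorname{Proj}_T\Sym\cQ$ is the closed subscheme defined by $\mathcal I$. This proves the first assertion.

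Suppose that $\dim P\geq2$, and let $t$ be a closed point of this subscheme, with fibre $M$. By \eqref{eq_split} we have $H^1(M_0)=0$. By cohomology and base change, a nonzero section of $M_0$ extends over a neighbourhood of $t$. It gives a surjection $\oh_T/\mathcal I\cong\cQ\to\oh_T$ near $t$, so $\mathcal I=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
The number $2^a$ is a record by Lemma~\ref{lem_beta}, and $\cM=\cM(2^a)$ by Lemma~\ref{lem_weight}. Theorem~\ref{thm_flags} gives $\sQ(2^a)\cong\cH_l(X)$. Now apply Theorem~\ref{thm_BN}.
\end{proof}

\section{The intersection of two quadrics}\label{sec_two}

From now on $N=2g+2$, the scheme $X=Y$ is a smooth intersection of two quadrics, and $\pi:C\to P=\PP^1$ is the double cover branched at the $2g+2$ singular quadrics.

\subsection{Projections as Clifford modules}
The centre of $\cB_0$ is $\pi_*\oh_C$, and $\cB_0=\pi_*\mathcal A$ for an Azumaya algebra $\mathcal A$ of rank $2^{2g}$ on $C$ \cite[Section 3.5 and Proposition 3.13]{Kuz08}. By Tsen's theorem, $\mathcal A\cong\mathcal End(\cE^\vee)$ for a bundle $\cE$ of rank $2^g$, unique up to a twist by a line bundle. Lemma~\ref{lem_R} will show that this notation agrees with that of the introduction. By Morita theory,
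$$\Psi(F)=\cB\otimes_{\cB_0}\pi_*(\cE^\vee\otimes F)$$
is an equivalence from coherent sheaves on $C$ to Clifford modules. It respects flat families and torsion freeness, and
\begin{equation}\label{eq_morita}
\Psi(\cE)=\cB,\qquad H^i(P,\Psi(F)_0)=\Ext^i(\cE,F).
\end{equation}
For a sheaf $G$ on $C$ we have $\deg\pi_*G=\deg G-(g+1)\rk G$. So for $F$ of rank $r$, Lemma~\ref{lem_weight} gives
\begin{equation}\label{eq_numerics}
\rho(\Psi(F))=2^{g+2}r,\qquad\wt(\Psi(F))=2^{g+2}\big(r(\mu(\cE)+g+1)-\deg F\big).
\end{equation}
In particular $F$ is stable, or semistable, if and only if $\Psi(F)$ is.

We recall the construction of the universal spinor bundle; see \cite[Section 2]{BO95}, and \cite{Add11} for a single quadric. Put $\cE_i=\Psi^{-1}(\cB\langle i\rangle)$, so that $\cE_0=\cE$. Right multiplication by the tautological vector gives a complex
\begin{equation}\label{eq_complex}
\cdots\to\cE_{-2}\boxtimes\oh_Y(-2)\to\cE_{-1}\boxtimes\oh_Y(-1)\xrightarrow{\ \delta\ }\cE_0\boxtimes\oh_Y\to\cE_1\boxtimes\oh_Y(1)\to\cdots
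\end{equation}
on $C\times Y$. Every quadric of the pencil is smooth along $Y$. So near any point $(x,[w])$ there is $w'\in W$ such that $ww'+w'w=b(w,w')$ is invertible. Hence \eqref{eq_complex} is locally split exact, and $\cT=\coker\delta$ is a vector bundle.

For $x\in C$, the space $\bigoplus_i\cE_i|_x$ is a simple graded right module over the Clifford algebra of the quadric $Q_x=\pi(x)$. If $Q_x$ is a cone, its vertex generates a nilpotent ideal and so acts by zero. Clifford multiplication
\begin{equation}\label{eq_mf}
\cE_{-1}|_x\otimes\oh_{\PP(W)}(-1)\to\cE_0|_x\otimes\oh_{\PP(W)}
\end{equation}
is therefore the standard resolution of a dual spinor bundle on $Q_x$, or of its analogue on the cone. Thus $\cT^\vee$ is a universal spinor bundle. Such a bundle is unique up to the hyperelliptic involution and a twist by a line bundle from $C$. These ambiguities match the choice of the identification of the centre with $\pi_*\oh_C$ and the choice of $\cE$. We make these choices so that $\cT=S^\vee$.

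Since $\omega_Y=\oh_Y(2-2g)$, the adjoints of $\Phi$ are
\begin{equation}\label{eq_adjoints}
\begin{aligned}
\Phi^*(G)&=Rp_{C*}\big(\cT\otimes p_Y^*G(2-2g)\big)[2g-1],\\
\Phi^!(G)&=Rp_{C*}(\cT\otimes p_Y^*G)\otimes\omega_C[1].
\end{aligned}
\end{equation}

\begin{proposition}\label{prop_projection}
Let $V=\PP(U)\subset Y$ have dimension $l$, and let $m=2g-3-l+j$ with $0\leq j\leq l$. Then $\Psi(\cF_{m,V})\cong M_U\langle-j\rangle$.
\end{proposition}

\begin{proof}
By \eqref{eq_adjoints},
$$\cF_{m,V}=Rp_{C*}\big(\cT|_{C\times V}\otimes\oh_V(j-l-1)\big)[l-j].$$
Replace $\cT|_{C\times V}$ by its left resolution coming from \eqref{eq_complex}. After the twist, the term in degree $-i$ is $\cE_{-i}\boxtimes\oh_V(j-l-1-i)$. For $0\leq i<j$, the line bundle on $V$ has no cohomology. For $i=j+p$ with $p\geq0$, it has cohomology only in degree $l$, equal to $(\Sym^pU^\vee)^\vee$ after trivializing $\det U$. Hence $\Psi(\cF_{m,V})$ is computed by the complex
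$$\cdots\to\cB\langle-j-2\rangle\otimes(\Sym^2U^\vee)^\vee\to\cB\langle-j-1\rangle\otimes U\to\cB\langle-j\rangle,$$
whose last term is in degree $0$. For dual bases $u_\nu$ of $U$ and $x_\nu$ of $U^\vee$, the differential is the sum over $\nu$ of right multiplication by $u_\nu$ tensored with contraction by $x_\nu$.

This complex is obtained by applying $\cB\langle-j\rangle\otimes_{\bigwedge U}-$ to the Koszul resolution of $\CC$ over the exterior algebra $\bigwedge U$. Since $\cB$ is free over $\bigwedge U$, it is a resolution of $(\cB/\cB U)\langle-j\rangle$.
\end{proof}

\begin{lemma}\label{lem_R}
We have $\cR_0\cong\cE\otimes\omega_C$. For every $d\geq0$, the object $\cR_d\otimes\omega_C^{-1}$ is a vector bundle. It is a quotient of $\Sym^dW^\vee\otimes\cE$, and it surjects onto $\cF_{2g-3-l,V}$ for every $V\in\cH_l$.
\end{lemma}

\begin{proof}
By \eqref{eq_adjoints} we have $\cR_d\otimes\omega_C^{-1}=Rp_{C*}\cT(d)$, where $\cT(d)=\cT\otimes p_Y^*\oh_Y(d)$. The cokernel of \eqref{eq_mf} is Cohen--Macaulay with support $Q_x$, so the equation of a second quadric of the pencil is a nonzerodivisor on it. This gives a resolution
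$$0\to\oh(-3)^{\oplus2^g}\to\oh(-2)^{\oplus2^g}\oplus\oh(-1)^{\oplus2^g}\to\cE|_x\otimes\oh\to\cT_x\to0$$
on $\PP^{2g+1}$, where $\cT_x=\cT|_{\{x\}\times Y}$. Hence for $d\geq0$ the sheaf $\cT_x(d)$ is globally generated and has no higher cohomology. Moreover the map $\Sym^dW^\vee\otimes\cE|_x\to H^0(\cT_x(d))$ is surjective, and it is bijective for $d=0$.

Base change now gives all the assertions except the last one. It also shows that $p_{C*}\cT(d)$ surjects onto $\cT|_{C\times\{[w]\}}=\Psi^{-1}(\cB/\cB w)$ for every $[w]\in Y$. If $[w]\in V=\PP(U)$, this bundle surjects onto $\Psi^{-1}(M_U)$, which is $\cF_{2g-3-l,V}$ by Proposition~\ref{prop_projection}.
\end{proof}

\subsection{Proofs of the main results}
Apply \eqref{eq_MU}, \eqref{eq_numerics} and Proposition~\ref{prop_projection} to a subspace of dimension $g-1$. We obtain $d_{g-2,g-1}=\mu(\cE)+g/2$, so our normalization means that $\mu(\cE)=-g/2$. By \eqref{eq_beta} and \eqref{eq_numerics}, a sheaf $F$ of rank $r$ then satisfies
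\begin{equation}\label{eq_defect}
\beta\big(\rho(\Psi(F))\big)-\wt(\Psi(F))=2^{g+2}\big(\deg F+\beta(r)\big).
\end{equation}
By Serre duality,
\begin{equation}\label{eq_serre}
\Ext^1(F,\cR_d)^\vee\cong\Hom(\cR_d\otimes\omega_C^{-1},F).
\end{equation}
For $d=0$ the right side is $H^0(\Psi(F)_0)$, by Lemma~\ref{lem_R} and \eqref{eq_morita}. In a family, relative duality shows that $\Ext^\bullet(F,\cR_0)$ is computed by the transpose of a two-term complex computing $H^\bullet(\Psi(F)_0)$. Thus $\Psi$ identifies $U^s_C(r,-\beta(r))$ with $\cM(2^{g+2}r)$, and it identifies the determinantal scheme $\{\Ext^1(F,\cR_0)\neq0\}$ with $\BN(2^{g+2}r)$.

\begin{proof}[Proof of Theorem~\ref{thm_ranks}]
Put $D=2^{g+2}r$. By Proposition~\ref{prop_bound} and \eqref{eq_defect}, a rank $r$ quotient $F$ of $\cE$ has $\deg F\geq-\beta(r)$. If equality holds, then $F$ is torsion free, since otherwise its torsion free quotient would violate the bound. Hence $\Psi$ identifies the Quot functor in (2) with $\sQ(D)$.

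The exponents in the alternating expansion of $D$ are $a_i+g+2$, and $N-1-(a_i+g+2)=g-1-a_i$. So (2) follows from Theorem~\ref{thm_flags}. Since $Y$ contains linear subspaces of dimension $g-1$ \cite{Rei72}, the flag scheme is nonempty, and this proves (1).

If $r$ is a record, so is $D$ by Lemma~\ref{lem_beta}. Then (3) follows from \eqref{eq_defect}, Proposition~\ref{prop_stable} and Theorem~\ref{thm_BN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $r=2^n$, which is a record with $\beta(r)=n2^{n-1}$. By Theorem~\ref{thm_flags} and Proposition~\ref{prop_projection}, the isomorphism of Theorem~\ref{thm_ranks}(2) sends $V\in\cH_l$ to the quotient $\cF_{m_0,V}$. So Theorem~\ref{thm_ranks}(3) gives the stability of $\cF_{m_0,V}$, assertion (3) for $m=m_0$, and assertion (2) for $d=0$.

Now let $d\geq0$ be arbitrary. By Lemma~\ref{lem_R} and \eqref{eq_serre}, we have $\Ext^1(\cF_{m_0,V},\cR_d)\neq0$, and $\Ext^1(F,\cR_d)\neq0$ implies $\Ext^1(F,\cR_0)\neq0$. This proves (2).

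For $m=m_0+j$, consider the autoequivalence $F\mapsto\Psi^{-1}(\Psi(F)\langle-j\rangle)$ of the category of coherent sheaves on $C$. It respects flat families. By \eqref{eq_shift} and \eqref{eq_numerics} it preserves ranks and lowers all slopes by $j$, so it induces isomorphisms of moduli spaces of stable bundles. It sends $\cE$ to $\cE_{-j}$, and it sends $\cF_{m_0,V}$ to $\cF_{m,V}$ by Proposition~\ref{prop_projection}. This gives stability, the closed embedding and (3) for every $m$.

It remains to treat the determinant. The scheme $\cH_l$ is the zero scheme of a section of $(\Sym^2\cU^\vee)^{\oplus2}$ on $\mathrm{Gr}(l+1,2g+2)$, where $\cU$ is the tautological bundle. It is smooth of the expected dimension \cite[Theorem 2.6]{Rei72} and connected \cite[Th\'eor\`eme 2.1]{DM98}. By adjunction, its anticanonical bundle is $\oh(2g-2l-2)$. For $l\leq g-2$ it is therefore a Fano manifold, so its Albanese variety is trivial. Hence the morphism $\det\circ\,\alpha^l_m:\cH_l\to\mathrm{Pic}^{d_{m,l}}(C)$ is constant.
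\end{proof}

\begin{ex}
Let $g=3$, so that $Y\subset\PP^7$ and $\cE$ has rank $8$ and degree $-12$. Theorem~\ref{thm_ranks} gives the following table.
\begin{center}
\begin{tabular}{c|ccccccc}
rank $r$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
expansion & $1$ & $2$ & $4-1$ & $4$ & $8-4+1$ & $8-2$ & $8-1$\\
least degree & $0$ & $-1$ & $-2$ & $-4$ & $-5$ & $-7$ & $-9$\\
Quot scheme & $\cH_2$ & $\cH_1$ & $\cH_{0,2}$ & $Y$ & $\cH_{0,2}$ & $\cH_1$ & $\cH_2$
\end{tabular}
\end{center}
For $r\neq5$, the Quot scheme is also the Brill--Noether scheme in $U^s_C(r,-\beta(r))$. The column $r=4$ identifies the image of the embedding in \cite[Theorem 1.2(3)]{LZ24}.

The column $r=5$ shows that the hypothesis in Theorem~\ref{thm_ranks}(3) cannot be dropped. Indeed, for a point $p\in Y$ and a line bundle $L$ of degree $-1$, the bundle $\cF_{3,p}\oplus L$ is strictly semistable of degree $-5$ and receives a nonzero map from $\cE$.
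\end{ex}

\begin{thebibliography}{AHH97}

\bibitem[Add11]{Add11} N. Addington, \emph{Spinor sheaves on singular quadrics}, Proc. Amer. Math. Soc. 139 (2011), 3867--3879.

\bibitem[AHH97]{AHH97} A. Aramova, J. Herzog and T. Hibi, \emph{Gotzmann theorems for exterior algebras and combinatorics}, J. Algebra 191 (1997), 174--211.

\bibitem[APR22]{APR22} M. Altavilla, M. Petkovi\'c and F. Rota, \emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index 2}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022); arXiv:1908.10986.

\bibitem[Ber67]{Ber67} A. J. Bernstein, \emph{Maximally connected arrays on the $n$-cube}, SIAM J. Appl. Math. 15 (1967), 1485--1489.

\bibitem[BHL25]{BHL25} V. Benedetti, A. H\"oring and J. Liu, \emph{Intersection of two quadrics: modular interpretation and Hitchin morphism}, arXiv:2506.04707.

\bibitem[BO95]{BO95} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

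\bibitem[Cas15]{Cas15} C. Casagrande, \emph{Rank 2 quasiparabolic vector bundles on $\PP^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. 280 (2015), 981--988.

\bibitem[DM98]{DM98} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

\bibitem[DR76]{DR76} U. V. Desale and S. Ramanan, \emph{Classification of vector bundles of rank 2 on hyperelliptic curves}, Invent. Math. 38 (1976), 161--185.

\bibitem[ES25]{ES25} D. Eisenbud and F.-O. Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C. Voisin (2025), Article 21.

\bibitem[FLZ23]{FLZ23} S. Feyzbakhsh, Z. Liu and S. Zhang, \emph{New perspectives on categorical Torelli theorems for del Pezzo threefolds}, arXiv:2304.01321.

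\bibitem[Gra70]{Gra70} R. L. Graham, \emph{On primitive graphs and optimal vertex assignments}, Ann. New York Acad. Sci. 175 (1970), 170--186.

\bibitem[Har64]{Harp64} L. H. Harper, \emph{Optimal assignments of numbers to vertices}, J. Soc. Indust. Appl. Math. 12 (1964), 131--135.

\bibitem[Har76]{Hart76} S. Hart, \emph{A note on the edges of the $n$-cube}, Discrete Math. 14 (1976), 157--163.

\bibitem[JLM26]{JLM26} J. Jung, K.-S. Lee and H.-B. Moon, \emph{Ulrich bundles on intersections of two quadrics}, arXiv:2609.09596.

\bibitem[Kuz08]{Kuz08} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008), 1340--1369.

\bibitem[Kuz12]{Kuz12} A. Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. 10 (2012), 1198--1231.

\bibitem[LZ24]{LZ24} Y. Li and S. Zhang, \emph{Linear subspaces of the intersection of two quadrics via Kuznetsov component}, arXiv:2401.00677.

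\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[New68]{New68} P. E. Newstead, \emph{Stable bundles of rank 2 and odd degree over a curve of genus 2}, Topology 7 (1968), 205--215.

\bibitem[Ram81]{Ram81} S. Ramanan, \emph{Orthogonal and spin bundles over hyperelliptic curves}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 151--166.

\bibitem[Rei72]{Rei72} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.

\bibitem[Xie22]{Xie22} F. Xie, \emph{Residual categories of quadric surface bundles}, arXiv:2203.01031.

\end{thebibliography}

\end{document}
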